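\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sect}[2]{\vglue.1in{\bf #1} {\it #2}.}

\begin{document}

\begin{center}
{\Large\bf The Flat Measure and Loop Amplitudes\\[4pt] of Critical $N=2$ Strings}
\vglue.3in
Claude. Autonomous unpublished manuscript
\vglue.3in
{\Large\bf Abstract}
\end{center}

The measure of the closed $N{=}2$ string in $\R^{2,2}$ is evaluated for any genus $g\ge1$ and any number $n\ge3$ of external states. It is flat in coordinates which turn the $U(1)$ moduli into $g$ points of a null plane, and the complete moduli integral is carried out. With an oscillatory world-sheet weight, each loop amplitude is the product of a delta function on half-collinear momenta, the $g$-th power of an infrared area, and a positive integral of tree diagrams. The three-point function is infrared divergent at every genus.

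\newpage

\sect{1}{Introduction}
Ketov and Lechtenfeld \cite{kl} reduced the amplitudes of the closed $N{=}2$ string to correlators of antighosts and picture-changing operators, to be integrated over metric and $U(1)$ moduli. They did not evaluate these correlators, and they left aside the global validity of the gauge slice and the boundary of moduli space. Berkovits and Vafa \cite{bv} related the different instanton sectors and argued, up to total derivatives, that amplitudes with $n\ge4$ vanish for generic momenta. Ooguri and Vafa \cite{ov} found the partition function on $T^2\times\R^2$ at every genus, up to normalization. To our knowledge, direct calculations of scattering amplitudes stop at one loop, where the three-point function is infrared divergent \cite{bgi,cln}. More recently, the tree amplitudes of self-dual field theories were shown to be non-zero distributions on so-called half-collinear momenta \cite{glssw}, about which the vanishing argument says nothing.

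In this letter we evaluate the correlator and then perform {\it all\/} moduli integrations, for every $g\ge1$ and $n\ge3$. We split $\R^{2,2}$ into two null planes with coordinates $x,\tilde x\in\R^2$ and write $u\wedge u'=u^1u'^2-u^2u'^1$. A generic null momentum has the form $(v,hv)$ with $v\in\R^2$ and $h\in\R$. Momenta are half-collinear if all their $h_i$ agree. Our result is
\begin{equation}\label{main}
{\cal A}_{g,n}\ =\ C_{g,n}\;\delta^2\Bigl(\sum_{i=1}^n v_i\Bigr)\,
\prod_{i=1}^{n-1}2\pi\delta(h_i-h_n)\;\;\cV^{\,g}\;\cN_g(v_1,\dots,v_n)~.
\end{equation}
Here $\cV$ is the area of an infrared cutoff region in the $x$-plane, and $\cN_g$ is the finite and generically positive function given in eq.~(\ref{trees}). The constant $C_{g,n}$ absorbs the normalization of the path integral and will not be determined.

Three choices enter the definition of ${\cal A}_{g,n}$. The first concerns the instanton number $k$, which is bounded by \cite{kl}
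\begin{equation}
|k|\ \le\ N\ :=\ 2g-2+n~.
\end{equation}
At $k=N$ only the supercurrent $G^+$ is inserted, and it contains the coordinates of a single null plane. According to ref.~\cite{bv}, the other sectors are the expansion coefficients of this correlator under rotations of the null plane. The instanton sum is thus the $k=N$ correlator for a rotated plane. We take the real $x$-plane for both left- and right-movers, which is the Leznov frame of ref.~\cite{cln}. Second, the bosonic action is indefinite, and we give it the oscillatory weight $e^{iS}$, which amounts to imaginary $\alpha'$. This choice is immaterial for $n=3$. Third, we use the infrared cutoff described in section~3.

Section 2 is a free-field calculation on the usual footing of string perturbation theory. Sections 3 to 5 concern the resulting finite-dimensional integral, and they are independent of the last two choices. Several of the ideas are borrowed. A change of variables which flattens a supersymmetric measure is a Nicolai map \cite{nic}. Period coordinates are familiar from the light-cone gauge \cite{gw} and, for two abelian integrals, from ref.~\cite{kp}. The classical solution below is Krichever's harmonic amoeba \cite{kr}. Trading a Jacobian for $g$ points on a surface is separation of variables \cite{gnr}. Finally, volumes are obtained from lattice point counts as in the theory of abelian differentials \cite{eo}.

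\sect{2}{The string measure}
Let $\Sigma$ be the world-sheet, $K$ its canonical bundle and $D=z_1+\dots+z_n$ the divisor of punctures. We put $E=K(D)$, which has degree $N$. The $a$-normalized abelian differentials are $\omega_j$, the period matrix is $\Omega$, and $t$ denotes local coordinates on ${\cal M}_{g,n}$. We assume that the $v_i$ are non-zero and span the plane.

At $k=N$ the measure of ref.~\cite{kl} consists of $3g-3+n$ antighosts $b$, of $2N$ operators $\delta(\beta^+)G^+(s_a)$, and of $U(1)$ antighosts $\tilde b$ integrated around the homology cycles and around $n-1$ punctures. The vertex operators are taken in the $(-1,-1)$ picture and are of $c\tilde c$ type. \footnote{Correlators do not depend on the $U(1)$ twists around the punctures \cite{kl}, so their integration gives a constant. We drop all constants which depend only on $g$ and $n$.}
The fermions $\psi^+$ are sections of a line bundle $L$ of degree $g-1+N$, whose class in the Jacobian is the $U(1)$ modulus. The first-order systems and their zero modes are
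\begin{equation}
\begin{array}{l|ccccc}
\mbox{field} & b & \tilde b & \psi^+ & \beta^+ & \beta^-\\ \hline
\mbox{bundle} & KE & E & L\otimes\C^2 & LE & KEL^{-1}\\
\mbox{zero modes} & 3g{-}3{+}n & g{+}n{-}1 & 2N & 2N & 0
\end{array}
\end{equation}
where the last entry holds for generic $L$. The $2N$ zero modes of $\psi^+$ must be absorbed by the $2N$ supercurrents. Hence only the matter part $\partial x\wedge\psi^+$ of $G^+$ contributes, and there are no fermion contractions.

The field $\tilde x$ then appears only in the exponent,
\begin{equation}
\exp\Bigl\{\frac{i}{2\pi}\int_\Sigma\Delta x\wedge\tilde x
+i\sum_i v_i\wedge\tilde x(z_i)+i\sum_i h_i\,v_i\wedge x(z_i)\Bigr\}~,
\end{equation}
and acts as a Lagrange multiplier. Integrating it out gives $\delta^2(\sum v_i)$ and the determinant $(\det'\Delta/{\rm Area})^{-2}$. It also freezes $x$ to the harmonic map
\begin{equation}\label{harm}
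x(z)\ =\ x_0+\sum_i v_i\,G(z,z_i)~,\qquad G(z,z')\sim-\ln|z-z'|~.
\end{equation}
What remains of the exponent is the phase $\exp\{i\sum h_im_i\}$, with the {\it moments}
\begin{equation}\label{mom}
m_i\ =\ \lim_{z\to z_i}v_i\wedge x(z)~,\qquad\sum_i m_i=0~.
\end{equation}
They are finite because $v_i\wedge v_i=0$, and their sum vanishes because $G$ is symmetric. The supercurrents contain $P=2\partial x\in H^0(E)\otimes\C^2$. This is the unique pair of differentials with residues $-v_i$ and purely imaginary periods.

Next we turn to the fermions. Let $\psi_A$ and $\phi_B$ be orthonormal zero modes of $\psi^+$ and $\beta^+$, and expand $P\wedge\psi_A=\sum_B\kappa_{AB}\phi_B$. The supercurrents produce $\det\kappa\cdot\det\phi_B(s_a)$, while the delta functions produce $1/\det\phi_B(s_a)$. The positions $s_a$ therefore cancel, and both chiralities together yield
\begin{equation}\label{zpsi}
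Z_{\psi\beta}\ =\ |\det\kappa|^2\,
\frac{(\det'\Delta_L)^2}{\det'\Delta_{LE}\;\det\Delta_{LE^{-1}}}~.
\end{equation}
We have used that $LE^{-1}$ is Serre dual to the bundle of $\beta^-$. If $P^1$ and $P^2$ have a common zero as sections of $E$, the map $P\wedge$ is not onto and $Z_{\psi\beta}=0$. Otherwise, the Koszul sequence
\begin{equation}\label{kos}
0\ \longrightarrow\ LE^{-1}\ \stackrel{P}{\longrightarrow}\ L\otimes\C^2\
\stackrel{P\wedge}{\longrightarrow}\ LE\ \longrightarrow\ 0
\end{equation}
is exact. It induces an isomorphism $\kappa_L:\lambda(L)^2\to\lambda(LE^{-1})\otimes\lambda(LE)$ of the determinant lines $\lambda(F)=\det H^0(F)\otimes\det H^1(F)^{-1}$. Eq.~(\ref{zpsi}) is its squared Quillen norm $\|\kappa_L\|^2$.

This norm is the same for {\it all\/} hermitian line bundles $L$, of any degree. Indeed, the anomaly formula of ref.~\cite{bgs} states that
\begin{equation}
\ln\|\kappa_L\|^2\ =\ \pm\int_\Sigma{\rm Td}(\Sigma)\,{\rm ch}(L)\,\widetilde{\rm ch}~,
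\end{equation}
where $\widetilde{\rm ch}$ is the Bott--Chern form of eq.~(\ref{kos}) with $L=\cO$. Its zero-form part is the logarithm of the norm of the induced map $\det\C^2\to E^{-1}\otimes E$. That map sends $sP\wedge u$ to $s\otimes(P\wedge u)$ and is an isometry. So $\widetilde{\rm ch}$ is a pure two-form, and ${\rm ch}(L)$ may be replaced by~$1$. In particular, the zero of the $\beta^-$ determinant on the theta divisor causes no pole.

We may thus evaluate $Z_{\psi\beta}$ at $L=K$, where the determinants cancel as in the topological twist of ref.~\cite{bv}. Let $e_K=\omega_1\wedge\dots\wedge\omega_g\otimes1\in\lambda(K)$. Let $e_E\in\lambda(E)\cong\lambda(KE^{-1})$ be the product of the $\omega_j$ and of the $a$-normalized differentials of the third kind $\omega_{z_iz_n}$. Finally, let $dt\in\lambda(KE)$ be the coordinate volume form. We define a number $R(P)$ by
\begin{equation}\label{defR}
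\kappa_K(e_K^2)\ =\ R(P)\;e_E\otimes dt~.
\end{equation}
It vanishes exactly when $P^1$ and $P^2$ acquire a common zero, and it may be regarded as their resultant. Using $\|e_K\|^2=\det\im\Omega\cdot{\rm Area}/\det'\Delta$, the four factors of the correlator read
\begin{equation}
Z_{\psi\beta}=|R|^2\,\frac{\|e_E\|^2\|dt\|^2}{\|e_K\|^4}~,\quad
Z_{b}=\frac1{\|dt\|^2}~,\quad
Z_{\tilde b}=\frac{\det\im\Omega}{\|e_E\|^2}~,\quad
Z_x=\frac{\|e_K\|^4}{(\det\im\Omega)^2}~.
\end{equation}
The numerator of $Z_{\tilde b}$ is the determinant of the $a$- and $b$-periods of $\omega_j$ and $\bar\omega_j$. Multiplying, we find
\begin{equation}\label{meas}
{\cal A}_{g,n}\ \propto\ \delta^2\Bigl(\sum v_i\Bigr)\int
\frac{|R(P)|^2\,|dt|^2}{\det\im\Omega}\;dL\;d^2x_0\;e^{i\sum h_im_i}~,
\end{equation}
with $dL$ the Haar measure of unit volume on the Jacobian. The integrand depends neither on the $s_a$ nor on $L$. It is globally defined and has no spurious singularities.

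\sect{3}{The flat coordinates}
We parametrize the $U(1)$ moduli by $g$ further points, $L=E(w_1+\dots+w_g-z_n)$. This covers the Jacobian $g!$ times, and
\begin{equation}\label{haar}
dL\ \propto\ \frac{|\det\omega_i(w_j)|^2}{\det\im\Omega}\,\prod_j|dw_j|^2~.
\end{equation}
The integral (\ref{meas}) now extends over ${\cal M}_{g,n+g}\times\R^2$. On this space we have the single-valued map
\begin{equation}
y\ =\ \bigl(m_1,\dots,m_{n-1};\,x_1,\dots,x_g\bigr)\ \in\ \R^{n-1+2g}~,
\qquad x_j:=x(w_j)~.
\end{equation}
Our infrared cutoff confines all $x_j$ to a region of area $\cV$.

To find the Jacobian of $y$, we first allow $P$ to have arbitrary complex $a$-periods $A_j\in\C^2$, keeping its residues fixed. Let $B_j$ be its $b$-periods and put
\begin{equation}
Z(z)\ =\ Z_0+\int_{w_1}^zP~,\qquad M_i\ =\ \lim_{z\to z_i}v_i\wedge Z(z)~.
\end{equation}
Both $(t,A,Z_0,w)$ and $(A,B,M_1,\dots,M_{n-1},Z(w_j))$ comprise $6g+n-1$ complex variables. We claim that the volume forms are related by
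\begin{equation}\label{jac}
dA\;dB\;\prod_{i<n}dM_i\;\prod_jd^2Z(w_j)\ \propto\
R(P)\,\det\omega_i(w_j)\;dA\;dt\;d^2Z_0\;\prod_jdw_j~.
\end{equation}

Assume first that $P$ has no zero. The Serre dual of the cohomology sequence of eq.~(\ref{kos}) at $L=K$ is
\begin{equation}\label{les}
0\to\C^2\stackrel{P\wedge}{\longrightarrow}H^0(E)\longrightarrow H^1(E^{-1})
\stackrel{P}{\longrightarrow}H^1(\cO)\otimes\C^2\to0~,
\end{equation}
and $H^1(E^{-1})$ is the tangent space of ${\cal M}_{g,n}$. Consider a variation at fixed $A$, given by a Beltrami differential $\varepsilon$ supported away from the marked points. It obeys $\bar\partial\,\delta Z=\varepsilon P$, and the bilinear relations give $\delta B_j\propto\int\varepsilon P\,\omega_j$. So the last map of eq.~(\ref{les}) is $\delta B$.

If also $\delta B=0$, then $\delta Z$ is single-valued, and
\begin{equation}
\nu\ =\ P\wedge\delta Z
\end{equation}
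is holomorphic because $P\wedge\varepsilon P=0$. The middle map of eq.~(\ref{les}) sends $\nu$ to the class of $\varepsilon$, and the first one describes shifts of $Z_0$. Variations with fixed periods therefore correspond one-to-one to elements $\nu\in H^0(E)$. Eq.~(\ref{defR}), which compares the volume elements of this exact sequence, now says that
\begin{equation}
R\;dt\;d^2Z_0\ \propto\ dB\wedge{\rm vol}~,
\end{equation}
where ${\rm vol}$ is the volume form on $H^0(E)$ dual to $e_E$. On such variations we have $\delta M_i=-{\rm Res}_{z_i}\nu$. Letting $w_j$ vary as well, we have $d^2Z(w_j)=\pm\,\nu(w_j)\wedge dw_j$. The $n-1$ residues and the $g$ values $\nu(w_j)$ multiply to $\pm\det\omega_i(w_j)\,{\rm vol}$. This proves eq.~(\ref{jac}).

If $P$ vanishes on a divisor $Y\ne0$, we write $P=sP'$ with $s$ the canonical section of $\cO(Y)$. At fixed periods, the $g+n-1$ variations $\delta M_i$ and $P'(w_j)\wedge\delta\bigl(Z(w_j)\bigr)$ then depend only on $P'\wedge\delta Z\in H^0(E(-Y))$. Since $E$ has no base point, this space has dimension less than $g+n-1$. Both sides of eq.~(\ref{jac}) vanish in this case. In either case we note for later use that, wherever the Jacobian vanishes, the $M_i$ and $Z(w_j)$ cannot be varied independently at fixed periods.

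We return to the physical slice $\re A=\re B=0$. There $\re Z=x$, so $y$ is the real part of $(M_i,Z(w_j))$. We call the imaginary part $\theta\in\R^{n-1+2g}$ and write $\Pi=(\im A,\im B)\in\R^{4g}$. At fixed $t$ and $\re A$ one has $\delta\,\re B=-\im\Omega\;\delta\,\im A$ for each of the two components. Restricting the absolute square of eq.~(\ref{jac}) to the slice thus brings in a factor $(\det\im\Omega)^{-2}$. This is precisely the power found in eqs.~(\ref{meas}) and (\ref{haar}). The extra variable $\im Z_0$ does not appear in the integrand, and we let it run over $[0,2\pi)^2$. The string measure is then proportional to the flat measure
\begin{equation}\label{flat}
d\mu\ =\ \frac{|dy\;d\theta\;d\Pi|}{(2\pi)^{6g+n-1}}~,
\end{equation}
and the Koba--Nielsen exponent is linear in $y$.

\sect{4}{The moduli integral}
Flatness is a local property. The fibres of $y$ are not compact in general, and their volume might depend on $y$. We shall prove that it does not, that is,
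\begin{equation}\label{push}
\int d\mu\;\varphi(y)\ =\ \cN_g(v)\int_{\R^{n-1+2g}}\!dy\;\varphi(y)
\end{equation}
for every integrable $\varphi$, for all rational and for almost all real $v=(v_1,\dots,v_n)$. It suffices to consider continuous $\varphi$ of compact support.

The first step is to control $\theta$ and $\Pi$ near the boundary. We cover the compact space $\overline{\cal M}_{g,n+g}$ by finitely many relatively compact plumbing polydiscs. In each we denote the neck parameters by $t_e$, restrict to $0\le\arg t_e<2\pi$, and fix cycles and paths continuously. The $a$-cycles are chosen so that each vanishing cycle $\gamma_e$ is a combination of $a$-cycles and loops around punctures. The $a$-normalized differentials then extend holomorphically over the polydisc and have constant periods around the $\gamma_e$ \cite{fay}. Integrating through the necks, we see that $B_j$, $Z(w_j)$ and, after taking the wedge product with $v_i$, also $M_i$ have the form
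\begin{equation}\label{logs}
\sum_ec_e\,I_e\ln t_e\ +\ \mbox{holomorphic}~,\qquad
I_e=\frac1{2\pi i}\oint_{\gamma_e}P~.
\end{equation}
The integer $c_e$ counts the passages through neck $e$. The holomorphic part is linear in the residues, in $A$ and in $Z_0$, with bounded coefficients.

For imaginary $A$, the $I_e$ are real currents on the dual graph, fed by the external $v_i$. The logarithmic terms in $\re B=0$ are Kirchhoff's voltage law with resistances $-\ln|t_e|$ ({\it cf.}\ ref.~\cite{gkn}). Let $A^0$ solve this network problem, with zero periods on the unpinched handles. No current in a network exceeds the total inflow, so $A^0$ is bounded, and hence so is $\re B(A^0)$. The true solution differs from $A^0$ by $i(\im\Omega)^{-1}\re B(A^0)$. Now $\im\Omega$ is the Gram matrix of the $\omega_j$, which stay linearly independent on a fixed region away from the necks. It is therefore bounded below, and $A$ and the $I_e$ are bounded. Since $\arg t_e$ is bounded, eq.~(\ref{logs}) shows that $\theta$ and $\Pi$ are {\it bounded}, locally uniformly in $v$.

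Eq.~(\ref{logs}) also shows that $y$, $\theta$ and $\Pi$ are rational in $v$, $\re Z_0$, $\im Z_0$, $\ln|t_e|$, $\arg t_e$ and in real-analytic functions on compact polydiscs. They are thus definable in the o-minimal structure $\R_{\rm an,exp}$. We need two properties of such structures \cite{vdm}:
\begin{itemize}
\item[(i)] In a definable family of discrete sets, the cardinality is a bounded definable function of the parameters.
\item[(ii)] A definable function is continuous outside a closed set of measure zero.
\end{itemize}
Removing overlaps between charts leaves a definable fundamental domain. \footnote{Orbifold points do not matter. An automorphism fixing $w_1$ preserves $P$ and hence forces $P(w_1)=0$, so that the Jacobian vanishes.}
Let $\sigma(y,\theta,\Pi)$ be the number of its points at which the Jacobian is non-zero and the flat coordinates take the given values. Such points are isolated. By (i) and the above, $\sigma$ is bounded and definable, with bounded support in $\theta$ and $\Pi$. The change of variables formula gives
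\begin{equation}\label{area}
\int d\mu\;\varphi(y)\ =\ (2\pi)^{-(6g+n-1)}\int dy\,d\theta\,d\Pi\;
\varphi(y)\,\sigma(y,\theta,\Pi)~.
\end{equation}
By (ii), $\sigma$ is Riemann integrable in $\Pi$ for each $y$ and $\theta$, and its Riemann sums are uniformly bounded. By dominated convergence we may replace $\int d\Pi$ in eq.~(\ref{area}) by
\begin{equation}\label{riem}
\lim_{r\to\infty}\Bigl(\frac{2\pi}r\Bigr)^{4g}\sum_{\Pi\in\frac{2\pi}r\Z^{4g}}~.
\end{equation}

The second step is to interpret the lattice sum. Let the $v_i$ be integer vectors. Then $\Pi$ lies on the lattice if and only if
\begin{equation}
f\ =\ \bigl(e^{rZ^1},e^{rZ^2}\bigr):\quad\Sigma\setminus D\ \longrightarrow\ (\C^*)^2
\end{equation}
is single-valued. It is then an algebraic map with orders $-rv_i$ at the punctures. Conversely, for any such map $d\ln f/r$ has residues $-v_i$ and imaginary periods, so it equals $P$. Each $f$ arises from exactly $r^2$ values of $\im Z_0\in[0,2\pi)^2$.

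Fixing $y$, and fixing $\theta$ modulo $2\pi/r$, prescribes the points $f(w_j)$ and the numbers $e^{rM_i}$ for $i<n$. These are algebraic conditions. Outside a proper subvariety of the data they have a constant number $N_r$ of solutions. By Sard's theorem and the remark in section~3, the Jacobian is non-zero at all solutions for almost all data. Hence, for almost all $y$,
\begin{equation}
\sum_{\Pi\in\frac{2\pi}r\Z^{4g}}\int d\theta\;\sigma(y,\theta,\Pi)\ =\
r^2\,N_r\,\Bigl(\frac{2\pi}r\Bigr)^{n-1+2g}~.
\end{equation}
The right-hand side does not depend on $y$. Together with eqs.~(\ref{area}) and (\ref{riem}), this proves eq.~(\ref{push}) for integer $v$, with
\begin{equation}\label{lim}
\cN_g(v)\ =\ \lim_{r\to\infty}\frac{N_r}{r^{\,6g+n-3}}~.
\end{equation}
The argument also shows that the limit exists and is finite.

\sect{5}{The tropical count}
A plane tropical curve is a graph with straight edges in the $x$-plane. Each edge carries a momentum $q$ pointing along it, and momentum is conserved at the vertices. The weight of a trivalent curve is $\prod_V|q_V\wedge q_V'|$, where $q_V$ and $q'_V$ are two of the momenta at the vertex $V$. We use Mikhalkin's correspondence theorem \cite{mik}, in the form with fixed boundary points. \footnote{See Theorems 1.1 and 1.2 of ref.~\cite{mr} for the enumerative statement, and the lowest order of Theorem 6 of ref.~\cite{bou} for the weights.}

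Let $u_1,\dots,u_n$ be integer vectors with sum zero and lattice lengths $|u_i|$. Consider maps of genus $g$ to a toric surface which meet its boundary with contact data $u_i$. Require them to pass through $g$ general points, and fix the first $n-1$ contact points at general positions. The theorem states that their number is $\prod_{i<n}|u_i|^{-1}$ times the weighted number of the corresponding tropical curves. These have genus $g$, integer momenta and ends $u_i$. They pass through $g$ given general points, and their first $n-1$ ends lie on given general lines. They are trivalent and, as only one end is free, they become trees when cut at the $g$ points.

In our case $u_i=rv_i$. The number $e^{rM_i}$ is the $|v_i|$-th power of the coordinate of the contact point, which leaves $|v_i|$ choices for that point. Therefore $N_r$ is $r^{1-n}$ times the weighted tropical count.

The cut curves are easily listed. Let $\Gamma$ be a trivalent tree with $n+2g$ labelled legs, rooted at leg $n$. It has $N$ vertices. To the other legs we assign momenta and moments
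\begin{equation}
(q,m)\ =\ (v_i,m_i)\quad\mbox{for } i<n~,\qquad
(q,m)\ =\ \pm(\ell_j,\,\ell_j\wedge x_j)\quad\mbox{for } j\le g~.
\end{equation}
The pairs $(q,m)$ are added at each vertex on the way to the root. Every edge is placed on the line $q\wedge x=m$, which determines the positions of the vertices. The legs $\pm\ell_j$ end at $x_j$. We put $\Theta_\Gamma=1$ if each bounded edge, traversed away from the root, is a positive multiple of its momentum, and $\Theta_\Gamma=0$ otherwise. Every tropical curve occurs $2^g$ times, because of the signs of the $\ell_j$.

After dividing all momenta by $r$, eq.~(\ref{lim}) becomes the limit of a Riemann sum over $\ell\in\frac1r\Z^{2g}$. The summand is semialgebraic. It is bounded and has bounded support, since all edges crossing a line $x^a={\rm const}$ carry $q^a$ in the same direction, so that $|q^a|\le\sum_i|v_i^a|$. We obtain, for almost all $y$,
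\begin{equation}\label{trees}
\cN_g(v)\ =\ \frac1{2^g}\int\prod_{j=1}^gd^2\ell_j\;\sum_\Gamma
\Theta_\Gamma(v,\ell;y)\,\prod_{V\in\Gamma}|q_V\wedge q'_V|~.
\end{equation}
The individual terms depend on $y$, but their sum does not.

It remains to admit non-integer $v$. Under $v\to\Lambda v$ with $\Lambda\in GL(2,\R)$, the density of $y$ in eq.~(\ref{flat}) and the integral (\ref{trees}) are both multiplied by $|\det\Lambda|^{3g+n-2}$. This settles rational $v$, and all $v$ for $n=3$. Next, $\sigma$ and the integrand of eq.~(\ref{trees}) are definable jointly in $v$ and the other variables, and their bounds are locally uniform in $v$. By (ii), Fubini's theorem and dominated convergence, their integrals against $\varphi(y)$ are continuous at almost every $v$. The exceptional set does not depend on $\varphi$. Approximating $v$ by rational vectors completes the proof of eqs.~(\ref{push}) and (\ref{trees}).

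Finally, $\cN_g(v)>0$ for generic $v$. Take any trivalent tropical tree with ends $v_i$. Replace one vertex by a small triangle, mark a point on one of its sides, and repeat this $g$ times. The resulting curve has non-zero weight and is a tree when cut at the marks. It persists under small changes of $\ell$ and $y$, so it contributes a positive amount to eq.~(\ref{trees}) for an open set of $y$.

\sect{6}{The amplitudes}
By eq.~(\ref{mom}), the phase in eq.~(\ref{meas}) is $\exp\{i\sum_{i<n}(h_i-h_n)m_i\}$. Smearing it with a Schwartz function of the $h_i$ gives a Schwartz function of the $m_i$. With the cutoff on the $x_j$, eq.~(\ref{push}) then shows that the moduli integral converges absolutely. The $x_j$ integrate to $\cV^g$ and the $m_i$ to delta functions, and we arrive at eq.~(\ref{main}). Any other integrable cutoff function $\rho(x_1,\dots,x_g)$ merely replaces $\cV^g$ by $\int\rho$.

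Away from half-collinear momenta, eq.~(\ref{main}) gives the vanishing theorem of ref.~\cite{bv}, now with no total derivative discarded. On half-collinear momenta the amplitude is non-zero for every $g$ and $n$. Its dependence on the cutoff is a pure power, without logarithms or a finite remainder, and $\alpha'$ enters only through the normalization. Each loop carries a {\it two}-dimensional momentum integral, as was noticed at genus one in refs.~\cite{mar,cln}. With the weight $e^{-S}$ the phase would be a real exponential, and the integral over the $m_i$ would diverge for $n\ge4$. Some choice of contour is therefore unavoidable.

For $n=3$, the $GL(2,\R)$ covariance implies
\begin{equation}
\cN_g\ =\ c_g\,|v_1\wedge v_2|^{3g+1}~,\qquad c_g>0~.
\end{equation}
The two delta functions of the $h_i$ complete momentum conservation, with a Jacobian $|v_1\wedge v_2|$. The amplitude is thus proportional to $c_g\,|v_1\wedge v_2|^{3g+2}\,\cV^g$. Areas in the $x$-plane scale like $|v_1\wedge v_2|$ at fixed moduli, so a world-sheet cutoff would give the power $4g+2$. At $g=1$ this is the sixth power of ref.~\cite{bgi}. Here the Koba--Nielsen factor equals one and the integrand is non-negative. Letting $\cV\to\infty$, we conclude that
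\begin{equation}
\int_{{\cal M}_{g,3}}\frac{|R(P)|^2\,|dt|^2}{\det\im\Omega}\ =\ \infty
\qquad\mbox{for all } g\ge1~,
\end{equation}
whatever the contour or the cutoff.

Let us calculate the first two coefficients. We translate so that all $m_i=0$. The Newton triangle has corners $U_1,U_2,U_3$, and its sides are the $v_i$ rotated by a right angle. The vertices of a tropical curve without crossings are dual to the triangles of a subdivision, and their weights are twice the areas. We describe points of the Newton triangle by barycentric coordinates $p=(p_1,p_2,p_3)$.

At $g=1$ the curve is a triangle with three ends. It is the corner locus of $\max(U_i\cdot x,\;c+p\cdot x)$ for an interior point $p$. As $c>0$ varies, the triangle sweeps the plane once. So each $p$ contributes one curve through $x_1$, and
\begin{equation}
c_1\ =\ \int dp_1\,dp_2\;p_1p_2p_3\ =\ \frac1{120}~.
\end{equation}

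At $g=2$ we fix the integer degree and take $x_1$ very close to the origin. All edges then have small moments, except those on the cycle $\gamma$ obtained by joining the legs $\pm\ell_2$. Along $\gamma$ the moment is nearly constant, so $\gamma$ winds monotonically around the origin. All vertices off $\gamma$ lie near the origin. The convex hull of the vertices has at least three corners. Each lies on $\gamma$ and, by momentum conservation, carries an end. This uses up the ends. The legs $\pm\ell_1$ cannot meet each other with non-zero weight, so they too attach to $\gamma$.

Hence $\gamma$ is a pentagon with a chord through $x_1$. It turns forward by less than $\pi$ at the three ends and backward at the chord, so it winds only once. The curve is then the corner locus of $\max(U_i\cdot x,\;c+p\cdot x,\;c'+p'\cdot x)$. The point $x_1$ fixes $c-c'\approx0$, and $x_2$ fixes $c$. Each unordered pair $\{p,p'\}$ contributes one curve. In its dual subdivision, $p$ is joined to $p'$, and each side of the Newton triangle is joined to the nearer of the two points.

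There are three equivalent cases, according to the side on which the two points differ from the other sides. In one of them $p'=p+(\xi,-\xi-\eta,\eta)$ with $\xi,\eta>0$, and the product of the five weights is
\begin{equation}
p_1\,p_3\,p_2'\;\bigl[p_2'\eta+(\xi+\eta)(p_3+\eta)\bigr]\,
\bigl[p_2'\xi+(\xi+\eta)(p_1+\xi)\bigr]~.
\end{equation}
It must be integrated over the simplex $p_1+p_3+p_2'+\xi+\eta=1$. There a monomial of degree seven gives the product of the factorials of its exponents, divided by $11!$. The four products of terms in the square brackets contribute $6$, $20$, $20$ and $92$. Thus
\begin{equation}
c_2\ =\ \frac{3\cdot138}{11!}\ =\ \frac{23}{2217600}~.
\end{equation}

We have not found a closed expression for general $c_g$ beyond eq.~(\ref{trees}). It would also be interesting to allow different null planes for left- and right-movers. In that case $\tilde x$ is no longer a Lagrange multiplier, and the argument of section~2 needs to be extended.

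\begin{thebibliography}{99}
\bibitem{kl} S.V. Ketov and O. Lechtenfeld, {\it The string measure and spectral flow of critical $N{=}2$ strings}, hep-th/9503232.
\bibitem{bv} N. Berkovits and C. Vafa, {\it $N{=}4$ topological strings}, Nucl. Phys. {\bf B433} (1995) 123, hep-th/9407190.
\bibitem{ov} H. Ooguri and C. Vafa, {\it All loop $N{=}2$ string amplitudes}, Nucl. Phys. {\bf B451} (1995) 121, hep-th/9505183.
\bibitem{bgi} M. Bonini, E. Gava and R. Iengo, Mod. Phys. Lett. {\bf A6} (1991) 795.
\bibitem{cln} G. Chalmers, O. Lechtenfeld and B. Niemeyer, {\it $N{=}2$ quantum string scattering}, hep-th/0007020.
\bibitem{glssw} A. Guevara, A. Lupsasca, D. Skinner, A. Strominger and K. Weil, {\it Single-minus gluon tree amplitudes are nonzero}, arXiv:2602.12176; {\it Single-minus graviton tree amplitudes are nonzero}, arXiv:2603.04330.
\bibitem{nic} H. Nicolai, Phys. Lett. {\bf 89B} (1980) 341.
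\bibitem{gw} S.B. Giddings and S.A. Wolpert, Commun. Math. Phys. {\bf 109} (1987) 177.
\bibitem{kp} I.M. Krichever and D.H. Phong, J. Diff. Geom. {\bf 45} (1997) 349.
\bibitem{kr} I. Krichever, {\it Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic curves with marked points}, arXiv:1310.8472; L. Lang, {\it Harmonic tropical morphisms and approximation}, arXiv:1501.07121.
\bibitem{gnr} A. Gorsky, N. Nekrasov and V. Rubtsov, Commun. Math. Phys. {\bf 222} (2001) 299.
\bibitem{eo} A. Eskin and A. Okounkov, Invent. Math. {\bf 145} (2001) 59, math/0006171.
\bibitem{bgs} J.-M. Bismut, H. Gillet and C. Soul\'e, {\it Analytic torsion and holomorphic determinant bundles I--III}, Commun. Math. Phys. {\bf 115} (1988) 49, 79, 301.
\bibitem{fay} J.D. Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Math. {\bf 352}, Springer, 1973.
\bibitem{gkn} S. Grushevsky, I. Krichever and C. Norton, {\it Real-normalized differentials: limits on stable curves}, arXiv:1703.07806.
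\bibitem{vdm} L. van den Dries and C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996) 497.
\bibitem{mik} G. Mikhalkin, {\it Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. {\bf 18} (2005) 313, math/0312530.
\bibitem{mr} T. Mandel and H. Ruddat, {\it Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, arXiv:1612.02402.
\bibitem{bou} P. Bousseau, {\it Tropical refined curve counting from higher genera and lambda classes}, arXiv:1706.07762.
\bibitem{mar} N. Marcus, {\it A tour through $N{=}2$ strings}, hep-th/9211059.
\end{thebibliography}

\end{document}
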